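\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Quantum ovoids in finite polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\RR{\mathbb R}
\newcommand\HH{\mathcal H}
\newcommand\WW{\mathcal W}
\newcommand\Cl{{C\ell}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\maketitle

\begin{abstract}
A quantum ovoid of a finite polar space is a family of projections, one for each point, that sums to the identity on every maximal isotropic subspace.  We determine which classical polar spaces of characteristic 2 have one, and do the same for three of the six families in odd characteristic.  In particular, a Clifford algebra provides quantum ovoids on hyperbolic quadrics of every rank in characteristic 2, and this gives the exact entanglement-assisted zero-error capacity of their collinearity graphs.
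\end{abstract}

\section{Introduction}

An \emph{ovoid} of a quadric over a finite field, or of a symplectic or Hermitian polar space, is a set of points that meets every maximal isotropic subspace exactly once.  A few small polar spaces have no ovoid but have a substitute: an orthogonal projection $P_v$ for each point $v$, such that the $P_v$ sum to 1 on every maximal isotropic subspace.  We call this a \emph{quantum ovoid}.  The symplectic space $W(5,2)$ has one, given by the 63 root lines of $E_7$.  So does $W(3,3)$, by the 40 lines of the Witting configuration in $\CC^4$, and so does the Hermitian space $H(4,4)$, by the 165 root lines of a quaternionic reflection group \cite{cohen}.  We ask which other polar spaces do.

Thas \cite{thas} ruled out ordinary ovoids in three of the six classical families, apart from $W(3,q)$ with $q$ even, by counting points on hyperplanes.  Blokhuis and Moorhouse \cite{bm,moorhouse} used ranks of matrices modulo $p$ to rule them out in the other three once the rank of the space is large compared to the characteristic.  For example, in characteristic 2 no hyperbolic quadric of rank 5 or more has an ovoid.  The spaces $Q(6,q)$, $Q^+(7,q)$, $Q^+(9,q)$, and $H(5,q^2)$ are well-known hard cases; see the survey \cite{dkm}.

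Cubitt, Leung, Matthews, and Winter \cite{clmw} found that configurations of this kind let entanglement improve zero-error communication over a classical channel, and Man\v cinska, Scarpa, and Severini \cite{mss} extended this to projections of any rank.  Leung, Man\v cinska, Matthews, Ozols, and Roy \cite{lmmor} used $E_7$ to show that entanglement raises the Shannon capacity of the collinearity graph of $W(5,2)$ from 7 to 9, the size an ovoid would have.  They found a second example in $E_8$, but none in the infinite families of root systems.  Bri\"et, Buhrman, and Gijswijt \cite{bbg} later separated the two capacities for a family of graphs, without computing either.

We give two constructions of quantum ovoids and one obstruction.  The first construction uses a Clifford algebra with one generator for each point of an affine space.  In characteristic 2 it applies to $Q^+(2d-1,q)$ and $H(2d-1,q^2)$ in \emph{every} rank $d$, so there the obstruction of Blokhuis and Moorhouse disappears altogether.  The second uses a Heisenberg group.  It puts the three spaces above into infinite families, and it handles the four hard cases for all odd $q$.  The obstruction is an operator version of Thas's count.  It shows that in his three families there are no quantum ovoids beyond $W(3,q)$, $W(5,q)$, and $H(4,q^2)$.  Together these settle the question in characteristic 2.  In odd characteristic we leave the other three families open in high rank.

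In \S\ref{first} we fix notation and record two averaging arguments.  In \S\ref{clifford} and \S\ref{heisenberg} we give the constructions.  In \S\ref{capacity} we compute capacities, produce quantum isomorphic strongly regular graphs, and show that these need a Hilbert space of about the size we use.  In \S\ref{classification} we give the obstruction and deduce the classification.

\section{First Properties}\label{first}

Let $V$ be a vector space over a finite field $K$, with a non-degenerate quadratic, alternating, or Hermitian form.  We write $K = \FF_q$ in the first two cases and $K = \FF_{q^2}$ in the third.  Let $b$ be the associated bilinear or sesquilinear form.  A subspace is \emph{isotropic} if the given form vanishes on it.  The \emph{points} of the polar space are the 1-dimensional isotropic subspaces, and the \emph{generators} are the maximal ones.  All generators have the same dimension $d$, the \emph{rank}.  Distinct points $u$ and $v$ are \emph{collinear} if $b(u,v) = 0$, or equivalently if some generator contains both.

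Every point lies in the same fraction $1/N$ of the generators, where $N$ is as follows \cite{ht}:
\[ \begin{array}{l|l@{\qquad}l|l}
\text{space} & N & \text{space} & N \\ \hline
Q^+(2d-1,q) & q^{d-1}+1 & W(2d-1,q) & q^d+1 \\
Q(2d,q) & q^d+1 & Q^-(2d+1,q) & q^{d+1}+1 \\
H(2d-1,q^2) & q^{2d-1}+1 & H(2d,q^2) & q^{2d+1}+1.
\end{array} \]
The first argument is $\dim V - 1$.  Throughout, $\Tr$ is the trace from a finite field to its prime field, and a bar is conjugation in $\FF_{q^2}$.

A \emph{quantum ovoid} is a family of orthogonal projections $P_v$ on a non-zero finite-dimensional complex Hilbert space $\HH$, indexed by the points, such that
\[ \sum_{v \subset L} P_v = 1 \qquad \text{for every generator } L. \]
When $\dim \HH = 1$ this is an ovoid.

\begin{proposition}\label{average}
Projections $P_v$ form a quantum ovoid if and only if $P_u P_v = 0$ for all collinear $u$ and $v$, and $\sum_v P_v = N$.
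\end{proposition}
\begin{proof}
The average of $\sum_{v \subset L} P_v$ over all generators is $\frac1N \sum_v P_v$.  Projections that sum to 1 are pairwise orthogonal, so the conditions are necessary.  If they hold then each $\sum_{v \subset L} P_v$ is a projection, and the average of these is 1, so each is 1.
\end{proof}

For a point $u$, the space $u^\perp/u$ is a polar space in the same family, of rank $d-1$.  Let $N'$ be its entry in the table.

\begin{proposition}\label{slice}
Suppose that $d \ge 2$ and that the $P_v$ form a quantum ovoid.  Then for every point $u$,
\[ \sum_{v \subset u^\perp} P_v = P_u + N'(1 - P_u). \]
Moreover, the space of rank $d-1$ in the same family has a quantum ovoid.
\end{proposition}
\begin{proof}
A point of $u^\perp/u$ is a 2-dimensional isotropic subspace $\ell \supset u$.  Let $P_\ell$ be the sum of the $P_v$ over the points $v \ne u$ of $\ell$.  This is a projection into $\ker P_u$, and $\sum_{\ell \subset L} P_\ell = 1 - P_u$ for every generator $L \supset u$.  Averaging over these $L$ gives the formula.  Since a generator has more than one point, we can choose $u$ with $P_u \ne 1$, and then the $P_\ell$ are a quantum ovoid on $\ker P_u$.
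\end{proof}

Following Man\v cinska and Roberson \cite{mr}, a \emph{quantum coclique} of size $m$ in a graph is a family of projections $P_{i,v}$, for $1 \le i \le m$ and $v$ a vertex, such that $\sum_v P_{i,v} = 1$ for each $i$, and
\[ P_{i,u} P_{j,v} = 0 \qquad \text{if $i \ne j$ and $u$, $v$ are equal or adjacent.} \]
We call $(P_{i,v})_v$ the $i$th \emph{measurement}.  The sums $P_v = \sum_i P_{i,v}$ are projections, they are orthogonal at adjacent vertices, and they add up to $m$.  So by Proposition \ref{average}, a quantum coclique of size $N$ in the collinearity graph gives a quantum ovoid.

\section{The Clifford Construction}\label{clifford}

In an affine space over $\FF_2$, any two points are exchanged by a translation.  In a Clifford algebra, exchanging two generators changes the sign of their product.  We combine these two facts.

Let $E$ be a finite vector space over $\FF_2$.  Let $\Cl$ be the complex Clifford algebra with generators $\gamma_a$ for $a \in E$ and relations
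\[ \gamma_a^2 = 1, \qquad \gamma_a \gamma_{a'} = -\gamma_{a'} \gamma_a \quad (a \ne a'). \]
Make $\Cl$ a Hilbert space by declaring the usual basis of monomials orthonormal, and write $\gamma_a$ also for left multiplication by $\gamma_a$.  For $c \in E$, let $T_c$ be the automorphism of $\Cl$ that sends $\gamma_a$ to $\gamma_{a+c}$.  The operators $\gamma_a$ and $T_c$ are involutions that permute the monomials up to sign, so they are unitary and self-adjoint.  They satisfy
\[ T_c T_{c'} = T_{c+c'}, \qquad T_c \gamma_a = \gamma_{a+c} T_c. \]
For $\mu \in E^* = \Hom(E,\FF_2)$, let $\Pi_\mu$ be the projection onto the subspace where every $T_c$ acts as $(-1)^{\mu(c)}$, and let
\[ R_{a,\mu} = \gamma_a \Pi_\mu \gamma_a. \]
These are projections, and $\sum_\mu R_{a,\mu} = 1$ for each $a$.

\begin{lemma}\label{exchange}
If $a \ne a'$ and $(\mu + \mu')(a + a') = 0$ then $R_{a,\mu} R_{a',\mu'} = 0$.
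\end{lemma}
\begin{proof}
Let $c = a + a'$.  Then
\[ T_c \gamma_a \gamma_{a'} = \gamma_{a'} \gamma_a T_c = -\gamma_a \gamma_{a'} T_c, \]
so $\gamma_a \gamma_{a'}$ interchanges the two eigenspaces of $T_c$.  Since $\mu(c) = \mu'(c)$, the images of $\Pi_\mu$ and $\Pi_{\mu'}$ lie in the same eigenspace.  Thus $\Pi_\mu \gamma_a \gamma_{a'} \Pi_{\mu'} = 0$.
\end{proof}

\noindent Put another way, $T_c$ and $\gamma_0 T_c \gamma_0$ are two representations of $E$ in which corresponding non-trivial elements anti-commute.  This is a signed version of Sidki's weak commutativity construction \cite{sidki}.

\begin{proposition}\label{hyperbolic}
If $q$ is even then the collinearity graph of $Q^+(2d-1,q)$ has a quantum coclique of size $N = q^{d-1}+1$.
\end{proposition}
\begin{proof}
Let $E = \FF_q^{d-1}$, identified with $E^*$ by the pairing $\Tr(\mu \cdot a)$.  Write $V = \FF_q \oplus E \oplus E \oplus \FF_q$, with the quadratic form
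\[ (x,a,\mu,y) \mapsto xy + \mu \cdot a. \]
The vectors $v(a,\mu) = (1,a,\mu,\mu \cdot a)$ and $\infty = (0,0,0,1)$ span distinct points, and
\[ b(v(a,\mu),\infty) = 1, \qquad b(v(a,\mu),v(a',\mu')) = (\mu + \mu') \cdot (a + a'). \]
For each $a \in E$ take the measurement that assigns $R_{a,\mu}$ to $v(a,\mu)$ and 0 to all other points.  Take one more that assigns 1 to $\infty$.  If $a \ne a'$ and the points $v(a,\mu)$ and $v(a',\mu')$ are collinear, then $\Tr((\mu+\mu') \cdot (a+a')) = 0$, and Lemma \ref{exchange} gives the required orthogonality.
\end{proof}

\begin{proposition}\label{hermitian}
If $q$ is even then the collinearity graph of $H(2d-1,q^2)$ has a quantum coclique of size $N = q^{2d-1}+1$.
\end{proposition}
\begin{proof}
Let $E = K^{d-1}$, identified with $E^*$ by the pairing $\Tr(\mu \cdot \bar a)$.  Write $V = K \oplus E \oplus E \oplus K$, with
\[ b((x,a,\mu,y),(x',a',\mu',y')) = x \bar y' + y \bar x' + a \cdot \bar\mu' + \mu \cdot \bar a'. \]
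For $t \in \FF_q$ let $v(a,t,\mu) = (1,a,\mu,\mu \cdot \bar a + t)$.  Writing $c = a + a'$, we have
\begin{equation}\label{pairing}
b(v(a,t,\mu),v(a',t',\mu')) = \mu \cdot \bar c + \bar\mu' \cdot c + t + t'.
\end{equation}
In particular these vectors are isotropic.  None is perpendicular to $\infty = (0,0,0,1)$.  For each of the $q^{2d-1}$ pairs $(a,t)$ take the measurement that assigns $R_{a,\mu}$ to $v(a,t,\mu)$, and again take one more at $\infty$.

Suppose that $(a,t) \ne (a',t')$ and that \eqref{pairing} vanishes.  Then $c \ne 0$.  The trace from $K$ to $\FF_2$ is invariant under conjugation and vanishes on $\FF_q$, so applying it to \eqref{pairing} gives $\Tr((\mu+\mu') \cdot \bar c) = 0$.  Now use Lemma \ref{exchange}.
\end{proof}

\section{The Heisenberg Construction}\label{heisenberg}

One way to pick a point on a generator $L$ is to give a surjection from $L$ to a space of dimension $d-1$ and take its kernel.  In this section we arrange for the linear maps from $L$ to such a space to be the joint eigenvalues of some commuting operators.  Then we use a symmetry group to discard the maps that are not surjective, for all $L$ at once.  The spaces that result are theta lifts in the sense of Howe; compare \cite{gerardin,hps}.
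\vspace\baselineskip

Let $p$ be the characteristic of $K$, and $\psi$ a non-trivial character of $\FF_p$.  Suppose that $b$ is non-degenerate.  Let $A$ be a $K$-vector space of dimension $d-1$, and let $U = V \otimes_K A$.  Suppose given a bi-additive form $\beta: U \times U \to \FF_p$ such that
\begin{itemize}
\item $[u,u'] := \beta(u,u') - \beta(u',u)$ is non-degenerate, and
\item $\beta(v \otimes a, v' \otimes a') = 0$ whenever $b(v,v') = 0$.
\end{itemize}
Let $\WW$ be the twisted group algebra with a basis of unitaries $w(u)$ for $u \in U$, where
\[ w(u) w(u') = \psi(\beta(u,u'))\, w(u+u'). \]
By the first condition its center is $\CC$, so $\WW = \End(S)$ for a Hilbert space $S$ of dimension $|U|^{1/2}$.  By the second, $w$ restricts to a representation of $M \otimes A$ for every isotropic $M \subset V$.  Let $e_M$ be the projection onto its invariants.

Suppose also that a group $G \subset GL(A)$ acts on $\WW$ by $*$-automorphisms, with
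\begin{equation}\label{action}
g \cdot w(u) = w(gu) \qquad \text{for $u \in M \otimes A$ and $M$ isotropic.}
\end{equation}
Then $G$ acts on $S$ projectively by unitaries, commuting with every $e_M$.  We assume that this has been lifted to a linear action.  A lift exists if $G$ is cyclic.  It also exists if the action on the non-zero invariant subspace $e_L S$ lifts for one generator $L$, since the cocycle is the same.

Fix a generator $L$.  The characters of $L \otimes A$ are $v \otimes a \mapsto \psi(\Tr \xi(v)(a))$ for $\xi \in \Hom_K(L,A^*)$.  Decompose $S = \bigoplus S_\xi$ accordingly, so $S_0 = e_L S$ and $g S_\xi = S_{g\xi}$.

\begin{lemma}\label{vacuum}
The $G$-module $S_0$ has dimension $|U|^{1/2}/|A|^d$ and does not depend on $L$, up to isomorphism.  Each $S_\xi$ is isomorphic to $S_0$ as a module over the stabilizer $G_\xi$.
\end{lemma}
\begin{proof}
The annihilator of $L \otimes A$ under $[\ ,\ ]$ contains $L^\perp \otimes A$, and has the same order, so the two are equal.  Choose a generator $L'$ with $L' \cap L^\perp = 0$.  Then $[\ ,\ ]$ pairs $L \otimes A$ perfectly with $L' \otimes A$.  Thus as $u'$ runs over $L' \otimes A$, the space $w(u') S_0$ runs over the $S_\xi$, meeting each once.  By \eqref{action} we have $g\, w(u') z = w(gu')\, gz$ for $z \in S_0$.  This proves the second statement and shows that
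\[ S \cong \CC[A^d] \otimes S_0 \]
as $G$-modules.  The character of $\CC[A^d]$ counts fixed vectors, so it never vanishes, and hence the character of $S$ determines that of $S_0$.
\end{proof}

\begin{lemma}\label{isotypic}
Let $\pi$ be an irreducible representation of $G$.  Suppose that $\Hom_X(\pi,S_0) = 0$ whenever $X \subset G$ is the pointwise stabilizer of a hyperplane in $A^*$.  Then the $e_v$ restrict to a quantum ovoid on the $\pi$-isotypic part $\HH$ of $S$.
\end{lemma}
\begin{proof}
The $e_v$ commute with $G$, so they preserve $\HH$.  Let $L$ be any generator.  By Lemma \ref{vacuum}, the sum of the eigenspaces in the orbit of $\xi$ is induced from the $G_\xi$-module $S_0$, so it contains $\pi$ if and only if $\Hom_{G_\xi}(\pi,S_0) \ne 0$.  If $\xi$ is not surjective then $G_\xi$ contains one of the groups $X$, so this space is zero.  If $\xi$ is surjective then $G_\xi$ is trivial, so it is not.  Thus $\HH$ is non-zero and lies in the sum of the $S_\xi$ with $\xi$ surjective.

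For a point $v \subset L$, the projection $e_v$ acts on $S_\xi$ as 1 if $v \subset \ker\xi$ and as 0 otherwise.  If $\xi$ is surjective then $\ker\xi$ is a single point, so $\sum_{v \subset L} e_v = 1$ on $S_\xi$.
\end{proof}

We will get $\beta$ in one of two ways.  If $U$ is an $\FF_{q^2}$-space with a non-degenerate skew-Hermitian form $h$, we choose $\delta$ with $\delta + \bar\delta = 1$ and put $\beta = \Tr(\delta h)$, so $[\ ,\ ] = \Tr h$.  Note that a Hermitian form can be rescaled to be skew-Hermitian.  If $q$ is odd and $U$ has a symplectic form $h$, we put $\beta = \Tr h$, so $[\ ,\ ] = 2\beta$.  Either way, an isometry $g$ of $h$ acts on $\WW$ by $w(u) \mapsto w(gu)$.  When $\dim S_0 = 1$ we lift the action so that $S_0$ is trivial.

\begin{proposition}\label{sporadic}
For every $q$, the spaces $H(4,q^2)$ and $W(5,q)$ have quantum ovoids.
\end{proposition}
\begin{proof}
For $H(4,q^2)$, let $A = K$, let $h$ be a skew-Hermitian multiple of $b$, and let $G$ be the cyclic group of scalars $\zeta$ with $\zeta\bar\zeta = 1$.  Then $\dim S_0 = q$ and $|G| = q+1$, so some character $\pi$ of $G$ does not occur in $S_0$.  The only hyperplane in $A^*$ is 0, whose stabilizer is $G$, so Lemma \ref{isotypic} applies.

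For $W(5,q)$, let $A = \FF_{q^2}$, regarded as a plane over $K = \FF_q$.  Extend $b$ bilinearly to $U = V \otimes \FF_{q^2}$, and let $h(u,u') = b(u,\bar u')$, which is skew-Hermitian.  Let $G$ be the dihedral group generated by the scalars $\zeta$ with $\zeta\bar\zeta = 1$ and the conjugation $\sigma$ of $A$.  The scalars are isometries of $h$.  For $\sigma$ we put
\[ \sigma \cdot w(u) = \psi(-\beta(u,u))\, w(\bar u). \]
Since $h(\bar u,\bar u') = -h(u',u)$, we have $\beta(\bar u,\bar u') = -\beta(u',u)$.  Hence $\sigma \cdot (w(u) w(u'))$ and $(\sigma \cdot w(u))(\sigma \cdot w(u'))$ both equal
\[ \psi\bigl(-\beta(u,u) - \beta(u',u') - \beta(u',u)\bigr)\, w(\bar u + \bar u'), \]
so $\sigma$ acts by an automorphism.  The same identity gives $\sigma^2 = 1$, and $\sigma\zeta = \zeta^{-1}\sigma$ because $\beta(\zeta u,\zeta u) = \beta(u,u)$.  Thus $G$ acts on $\WW$, and \eqref{action} holds because $\beta$ vanishes on $M \otimes A$.

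Here $\dim S_0 = 1$.  The invariant pairing $a\bar c + \bar a c$ identifies $A^*$ with $A$, and a hyperplane $\FF_q c \subset A$ is fixed pointwise by the reflection $a \mapsto (c/\bar c)\,\bar a$.  So we can take $\pi$ to be the character that is 1 on scalars and $-1$ on reflections.
\end{proof}

\begin{proposition}\label{odd}
For every odd $q$, the spaces $Q^+(9,q)$, $H(5,q^2)$, and $Q(6,q)$ have quantum ovoids.
\end{proposition}
\begin{proof}
Give $A$ a symplectic form in the case of the two quadrics, and a skew-Hermitian form in the remaining case.  Let $h$ be its tensor product with $b$, and $G$ the isometry group of $A$.

For $Q^+(9,q)$ we have $G = Sp_4(q)$ and $\dim S_0 = 1$.  Each $X$ consists of the identity and $q-1$ transvections.  Srinivasan's irreducible character $\theta_{10}$ has degree $\frac12 q(q-1)^2$ and value $-\frac12 q(q-1)$ on every transvection \cite{srinivasan}.  Its sum over $X$ is zero, so it has no $X$-invariants, and we take it for $\pi$.

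For $H(5,q^2)$ we have $G = U_2(q)$ and $\dim S_0 = 1$.  There are two conjugacy classes of subgroups $X$.  Those of the first consist of the identity and $q-1$ transvections.  Those of the second have order $q+1$, and the determinant is injective on them.  Now $G$ has an irreducible character of degree $q-1$ with value $-1$ on every transvection \cite{ennola}.  This has no invariants under an $X$ of the first class, and neither do its twists by characters of the determinant.  Since $q-1 < q+1$, one of these twists has no invariants under an $X$ of the second class either.

For $Q(6,q)$ we have $G = SL_2(q)$ and $\dim S_0 = q$.  Every $X$ is conjugate to the group of matrices $n_t = \left(\begin{smallmatrix} 1 & t \\ 0 & 1 \end{smallmatrix}\right)$.  Choose $v_0 \in L^\perp \setminus L$.  The operators $w(v_0 \otimes a)$ preserve $S_0$ and span a $q \times q$ matrix algebra, so $S_0$ is an irreducible representation of the Heisenberg group of $A$.  Thus we can lift the action of $G$ so that $S_0$ is a Weil representation $\omega_c$, for some $c \in \FF_q^\times$.  Recall from \cite{gerardin} that $\omega_c$ acts on functions of $x \in \FF_q$, that $n_t$ acts as multiplication by $\psi(\Tr ctx^2)$, and that the odd functions form a subrepresentation.  Choose $c'$ with $c'/c$ a non-square, and let $\pi$ be an irreducible constituent of the odd part of $\omega_{c'}$.  Odd functions vanish at 0, and $c'x^2 \ne cy^2$ for $x \ne 0$, so $\pi$ and $S_0$ have no character of $X$ in common.
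\end{proof}

\section{Capacity and Dimension}\label{capacity}

For a graph $\Gamma$, let $\alpha_q$ be the largest size of a quantum coclique, $\Theta$ the Shannon capacity, $\Theta^*$ the entanglement-assisted Shannon capacity, and $\vartheta$ the Lov\'asz number.  Thus $\log\Theta$ and $\log\Theta^*$ are the zero-error rates, without and with entanglement, of a channel whose confusability graph is $\Gamma$.  Writing $\rho$ for the fractional clique cover number, we have
\begin{equation}\label{chain}
\alpha_q \le \Theta^* \le \vartheta \le \rho
\end{equation}
by \cite{mr}, \cite{beigi,dsw}, and \cite{lovasz} respectively.  We also use Haemers' bound \cite{haemers}: if a matrix over any field has non-zero diagonal and vanishes at pairs of distinct non-adjacent vertices, then its rank is at least $\Theta$.

\begin{proposition}
Let $q = 2^r$.  The collinearity graph of $Q^+(2d-1,q)$ has
\[ \alpha_q = \Theta^* = \vartheta = q^{d-1}+1, \qquad \Theta \le (2d)^r + 1. \]
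If $q = 2$ and $d$ is divisible by 4 then $\Theta = 2d+1$.
\end{proposition}
\begin{proof}
Giving all generators equal weight shows that $\rho \le N$, so the equalities follow from \eqref{chain} and Proposition \ref{hyperbolic}.

The bound on $\Theta$ comes from the matrix of \cite{bm}.  Choose a vector on each point, and consider
\[ 1 + b(u,v)^{q-1} = 1 + \prod_{i=0}^{r-1} b(u,v)^{2^i}. \]
This is 1 on the diagonal and 0 at distinct non-collinear points, and each factor has rank at most $2d$.

For the last statement, let $V$ be the space of even-weight vectors in $\FF_2^{2d+1}$, with half the weight as quadratic form $Q$.  This is hyperbolic, because $\sum_v (-1)^{Q(v)} = \operatorname{Re}\,(1+i)^{2d+1} = 2^d$ is positive.  The $2d+1$ vectors of weight $2d$ are isotropic, and no two are perpendicular.
\end{proof}

The channel that sends a point to a random generator through it has ordinary capacity $\log N$.  So on these quadrics, one use of the channel with entanglement achieves the whole ordinary capacity with no error, while for fixed $q$ the zero-error rate without entanglement is $O(\log\log N)$.  In the same way $\alpha_q = \Theta^* = N$ for $H(2d-1,q^2)$ with $q$ even.  It also holds for $W(5,q)$ with any $q$, since the points can be partitioned into $N$ generators \cite{thas}, and a quantum ovoid restricts to a measurement on each.  The case $q = 2$ of this is due to \cite{lmmor}.
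\vspace\baselineskip

Lemma \ref{exchange} also gives quantum isomorphisms in the sense of \cite{amrssv}.  Such an isomorphism is a matrix of projections $F_{x,y}$, indexed by the vertices of two graphs, whose rows and columns sum to 1, and such that $F_{x,y} F_{x',y'} = 0$ unless the pairs $x,x'$ and $y,y'$ are both equal, both adjacent, or both distinct and non-adjacent.  Schmidt \cite{schmidt} found a pair of non-isomorphic, quantum isomorphic strongly regular graphs using $E_8$.  Schmidt and Yamashita \cite{sy} studied the quantum automorphism group of the graph $\Gamma_0$ below.

Let $E = \FF_2^k$ with $k \ge 2$.  For $\epsilon \in \FF_2$, let $\Gamma_\epsilon$ be the graph on $E \times E^*$ in which distinct vertices $(a,\mu)$ and $(a',\mu')$ are adjacent if $a = a'$ or $(\mu+\mu')(a+a') = \epsilon$.  Then $\Gamma_0$ is the affine polar graph of the form $Q(a,\mu) = \mu(a)$, which is strongly regular.

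\begin{proposition}
The graphs $\Gamma_0$ and $\Gamma_1$ are quantum isomorphic and strongly regular, and
\[ \Theta(\Gamma_0) \le 2k+2, \qquad \Theta(\Gamma_1) = 2^k. \]
\end{proposition}
\begin{proof}
Let $F_{(a,\mu),(a,\nu)} = R_{a,\mu+\nu}$, and let the other entries be zero.  The rows and columns sum to 1.  Suppose that $R_{a,\mu+\nu} R_{a',\mu'+\nu'} \ne 0$.  If $a = a'$ then $\mu+\mu' = \nu+\nu'$, so the two pairs are both equal or both adjacent.  If $a \ne a'$ then by Lemma \ref{exchange},
\[ (\nu+\nu')(a+a') = (\mu+\mu')(a+a') + 1, \]
so one pair is adjacent in $\Gamma_0$ exactly when the other is adjacent in $\Gamma_1$.  Thus $F$ is a quantum isomorphism.  Quantum isomorphic graphs are cospectral \cite{amrssv}, and $\Gamma_1$ is regular, so it too is strongly regular.

Haemers' bound applies to $\Gamma_0$ with the matrix $1 + Q(x+y)$, whose rank is at most $2k+2$.  In $\Gamma_1$ the vertices $(a,0)$ form a coclique of size $2^k$, and the $2^k$ cliques $\{a\} \times E^*$ cover the graph.
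\end{proof}

Our Hilbert space has dimension $2^{2^k}$, and this cannot be improved much.  We show this by turning a quantum coclique into a composition of quadratic forms, in the manner of Hrube\v s \cite{hrubes}, and then arguing as Hurwitz did.

\begin{proposition}
If $\HH$ carries a quantum coclique of size $2^k$ in $\Gamma_0$, then
\[ \dim\HH \ge 2^{2^{k-1} - k - 1}. \]
The same holds for a quantum isomorphism between $\Gamma_0$ and $\Gamma_1$.
\end{proposition}
\begin{proof}
The columns of a quantum isomorphism indexed by the vertices $(a,0)$ of $\Gamma_1$ form a quantum coclique, so it is enough to prove the first statement.  As in \S\ref{first} we get projections $P_x$ with $\sum P_x = 2^k$ and $P_x P_y = 0$ for adjacent $x$ and $y$.

For $x = (a,\mu)$, let $W_x$ be the orthogonal matrix on $\RR^E$ that sends the basis vector $f_c$ to $(-1)^{\mu(c)} f_{c+a}$.  Then $W_x^\top W_y = \pm W_{x+y}$, and this is skew-symmetric if $Q(x+y) = 1$.  For $f \in \RR^E$ define
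\[ B(f): \bigoplus_x \im P_x \to \HH \otimes \CC^E, \qquad (z_x) \mapsto \sum_x z_x \otimes W_x f. \]
If $x \ne y$ then either $z_x \perp z_y$ or $W_x f \perp W_y f$, so $B(f)^* B(f) = |f|^2$.  The source and target both have dimension $2^k \dim\HH$, so the $B(f_c)$ are unitary.  Polarizing, we see that the $2^k - 1$ operators $B(f_0)^* B(f_c)$ with $c \ne 0$ anti-commute and square to $-1$.  A non-zero module over a complex Clifford algebra on $2^k - 1$ generators has dimension at least $2^{2^{k-1}-1}$.
\end{proof}

\section{Classification}\label{classification}

It remains to bound the rank in the three families in the right half of the table.  As in Thas's argument \cite{thas}, what distinguishes them is that the sum of the $P_v$ over \emph{every} hyperplane is known.  We will see that this forces the projections at non-collinear points to be nearly orthogonal, and that in high rank they are then too nearly orthogonal to add up to $N$.

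\begin{proposition}\label{obstruction}
Let $d \ge 2$.  If $W(2d-1,q)$ has a quantum ovoid then $d \le 3$.  If $H(2d,q^2)$ has one then $d = 2$.  The quadric $Q^-(2d+1,q)$ has none.
\end{proposition}
\begin{proof}
Let $s = |K|$ and $t = s^{\frac12 \dim V - 1}$.  In all three cases $b$ is non-degenerate, $N = st+1$, and $N' = t+1$.  Put $P_x = 0$ for a 1-dimensional subspace $x$ that is not isotropic.  For any subspace $M \subset V$ let $P(M) = \sum_{x \subset M} P_x$.  We claim that for every $x$,
\begin{equation}\label{hyperplane}
P(x^\perp) = t + 1 - tP_x.
\end{equation}
If $x$ is isotropic this is Proposition \ref{slice}.  If not, then $x^\perp$ is a $Q(2d,q)$ in $Q^-(2d+1,q)$ or an $H(2d-1,q^2)$ in $H(2d,q^2)$.  Its generators are generators of $V$, so the quantum ovoid restricts to it.  Its entry in the table is $t+1$, so the claim follows from Proposition \ref{average}.

Let $\ell \subset V$ be 2-dimensional.  The $s+1$ hyperplanes $x^\perp$ with $x \subset \ell$ all contain $\ell^\perp$, and every point outside $\ell^\perp$ lies in exactly one of them.  Summing \eqref{hyperplane} gives
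\[ st + 1 + sP(\ell^\perp) = (s+1)(t+1) - tP(\ell). \]
Since $P(\ell^\perp) \ge 0$, we get $P(\ell) \le 1 + s/t$.  In particular $P_u + P_v \le 1 + s/t$ for any two distinct points.  If $z \in \im P_u$ and $z' \in \im P_v$ are unit vectors, then $P_u + P_v$ dominates the sum of the projections onto $z$ and $z'$, whose norm is $1 + |\langle z,z' \rangle|$.  Hence
\[ \| P_v P_u \| \le s/t. \]

Now choose $u$ with $P_u \ne 0$, and a unit vector $z \in \im P_u$.  By \eqref{hyperplane} we have $P(u^\perp) z = z$, so
\[ \sum_{v \not\subset u^\perp} \| P_v z \|^2 = N - 1 = st. \]
There are $s^{\dim V - 2} = t^2$ subspaces $\ell \supset u$ of dimension 2 that do not lie in $u^\perp$.  Each contains $j$ points of the polar space besides $u$, where $j = 1$ for the quadric and $j = q$ in the other two cases.  Thus the sum is at most $jt^2 \cdot (s/t)^2$, and so $t \le js$.  In the three cases this reads
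\[ q^{d-1} \le q^2, \qquad q^{2d-1} \le q^3, \qquad q^d \le q. \qedhere \]
\end{proof}

\begin{theorem*}
Let $d \ge 2$.
\begin{itemize}
\item For every $q$, the space $W(2d-1,q)$ has a quantum ovoid if and only if $d \le 3$, the space $H(2d,q^2)$ has one if and only if $d = 2$, and $Q^-(2d+1,q)$ has none.
\item For even $q$, the spaces $Q^+(2d-1,q)$ and $H(2d-1,q^2)$ have quantum ovoids for all $d$, and $Q(2d,q)$ has one if and only if $d \le 3$.
\item For odd $q$, the space $Q^+(2d-1,q)$ has a quantum ovoid if $d \le 5$, and $Q(2d,q)$ and $H(2d-1,q^2)$ have one if $d \le 3$.
\end{itemize}
\end{theorem*}
\begin{proof}
By Proposition \ref{slice}, existence passes to lower rank within each family.  So the first statement follows from Propositions \ref{sporadic} and \ref{obstruction}, and the third from Proposition \ref{odd}.  The second follows from Propositions \ref{hyperbolic} and \ref{hermitian}, together with the fact that for even $q$, dividing by the radical of $b$ identifies the points and generators of $Q(2d,q)$ with those of $W(2d-1,q)$.
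\end{proof}

We do not know whether the bounds in the third statement are sharp.  The construction of \S\ref{clifford} is not available there, since in odd characteristic no translation exchanges two points.

\end{document}
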